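# Concentration of the quantum permanent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum permanent of a completely positive operator on $n\times n$ matrices is $\mathbf E|\det G|^2$, where $G$ is a complex Gaussian matrix with arbitrarily correlated entries. It generalizes the permanent and the mixed discriminant. For doubly stochastic operators that are flat and have a spectral gap, we determine the quantum permanent within a factor of $1+o(1)$: it is $n!/n^n$ times an explicit expression in three determinants. The operators may be entangled. It follows that for large $n$ they satisfy the van der Waerden inequality that Gurvits conjectured for separable operators. We also prove an upper bound $n^{O(1)}e^{-n}$ that needs no gap, and we approximate the quantum permanent of a well-conditioned operator to any inverse polynomial relative error in deterministic polynomial time.

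## 1. Introduction and main results

**(1.1) Quantum permanents.** Let $T(X)=\sum_k A_kXA_k^*$ be a completely positive operator on $n\times n$ complex matrices. Let $G=\sum_k g_kA_k$, where the $g_k$ are independent standard complex Gaussians. The covariance of $G$,
$$\rho_{ij,kl}=\mathbf E\, G_{ij}\overline{G_{kl}},$$
is the *Choi matrix* of $T$. It can be any $n^2\times n^2$ positive semidefinite matrix. The *quantum permanent*, introduced by Gurvits [Gu02], [Gu04], is
$$\operatorname{QP}(\rho)=\mathbf E|\det G|^2.$$
It is monotone in the positive semidefinite order [Gu02], and
$$\operatorname{QP}\big((A\otimes B)\rho(A\otimes B)^*\big)=|\det A\det B|^2\operatorname{QP}(\rho).\tag{1.1.1}$$

If the columns of $G$ are independent, with covariances $Q_1,\dots,Q_n$, then $\operatorname{QP}(\rho)$ is the mixed discriminant $D(Q_1,\dots,Q_n)$, the coefficient of $t_1\cdots t_n$ in $\det\sum t_jQ_j$. If all entries are independent, it is the permanent of the matrix of variances. We call $\rho$ *separable* if the $A_k$ can be chosen of rank one, as in these two cases, and *entangled* otherwise.

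**(1.2) Doubly stochastic operators.** We call $\rho$ *doubly stochastic* if $\mathbf E\,GG^*=\mathbf E\,G^*G=I$, that is, if both partial traces of $\rho$ equal $I$. The simplest example is $\rho=I/n$, with quantum permanent $n!/n^n$.

Gurvits [Gu02] conjectured that every separable doubly stochastic $\rho$ satisfies
$$\operatorname{QP}(\rho)\ \ge\ \frac{n!}{n^n}.\tag{1.2.1}$$
For permanents this is the van der Waerden inequality, and for mixed discriminants it is proved in [Gu06]. For separable $\rho$ the lower bound $e^{-n}$ follows from [AO17], and (1.2.1) is listed as open in [GL26]. For entangled doubly stochastic $\rho$, the quantum permanent can be $0$ and it can be $n!$.

**(1.3) Flatness and the gap.** We call a doubly stochastic $\rho$ *$\alpha$-flat* if both partial traces of $\rho^2$ are at most $(\alpha/n)I$. This holds, in particular, if $\lambda_{\max}(\rho)\le\alpha/n$. Let
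$$\sigma=\rho-\frac1nI\qquad\text{and}\qquad\delta=\operatorname{tr}\sigma^2=\operatorname{tr}\rho^2-1.$$
If $\rho$ is $\alpha$-flat then $\delta\le\alpha-1$.

The four indices of $\sigma$ can be split into two pairs in three ways, which gives three $n^2\times n^2$ matrices:
$$(M_1)_{ij,kl}=(M_2)_{il,kj}=(M_3)_{ik,jl}=\sigma_{ij,kl}.$$
The matrix $M_1=\sigma$ and its partial transpose $M_2$ are Hermitian, and $M_3$ represents the action of $T$ on traceless matrices. We say that $\rho$ has *gap* $\gamma$ if the operator norms of $M_1,M_2,M_3$ are at most $1-\gamma$.

Our main result is the following formula.

**(1.4) Theorem.** *Let $\rho$ be doubly stochastic and $\alpha$-flat, with gap $\gamma$, where $\alpha\le n^{1/100}$ and $\gamma\ge n^{-1/100}$. Then*
$$\operatorname{QP}(\rho)=\frac{n!}{n^n}\cdot\frac{e^{-\delta}\,\big(1+O(n^{-1/25})\big)}{\det(I-M_1)\,\det(I-M_2)\,\sqrt{\det(I-M_3^*M_3)}}$$
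*as $n\to\infty$, with an absolute implied constant.*

This gives (1.2.1), with its equality case, for all such operators, separable or not.

**(1.5) Theorem.** *There is an absolute constant $n_0$ such that for $n\ge n_0$, every $\rho$ as in Theorem 1.4 satisfies*
$$\operatorname{QP}(\rho)\ \ge\ e^{\delta/7}\,\frac{n!}{n^n}.$$

An upper bound holds without a gap.

**(1.6) Theorem.** *Let $\rho$ be doubly stochastic and $\alpha$-flat, with $\lambda_{\max}(\rho)\le1$. Then*
$$\operatorname{QP}(\rho)\ \le\ C(\alpha)\,n^{12\alpha}e^{-n},$$
*where $C(\alpha)$ depends on $\alpha$ only.*

**(1.7) Examples.** Let $Q_1,\dots,Q_n$ be positive semidefinite, with $\sum Q_j=I$, $\operatorname{tr}Q_j=1$ and $\lambda_{\max}(Q_j)\le\alpha/n$. For fixed $\alpha$, Theorem 1.6 and [Gu06] give $D(Q_1,\dots,Q_n)=n^{O(\alpha)}e^{-n}$, which is the estimate asked for in Section 1.7 of [Ba15]. Here $M_1=M_2$ has norm at most $\alpha/n$, so the first two determinants cancel $e^{-\delta}$ up to a negligible error. Under the hypotheses of Theorem 1.4 we obtain
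$$D(Q_1,\dots,Q_n)=\frac{n!}{n^n}\cdot\frac{1+O(n^{-1/25})}{\sqrt{\det(I-\Gamma)}},\qquad\text{where}\quad\Gamma_{jl}=\operatorname{tr}(Q_jQ_l)-\frac1n.$$

In general, the conditions on $M_1$ and $M_2$ are needed. If $G$ is a suitably normalized skew-symmetric Gaussian matrix of odd order $n\geq 3$, then $\rho$ is $3$-flat and $\operatorname{QP}(\rho)=0$. In this case $M_2$ has the eigenvalue $-1-1/n$.

For $M_1$, let $G=\sqrt{1-\lambda/n}\,G_0+\sqrt{\lambda/n}\,gI$, where $G_0$ has covariance $I/n$ and $g$ is an independent standard complex Gaussian. Then $\rho$ is $(1+\lambda^2)$-flat, $M_1$ has an eigenvalue close to $\lambda$, and
$$\operatorname{QP}(\rho)=\frac{n!}{n^n}\sum_{k=0}^n\lambda^k\Big(1-\frac\lambda n\Big)^{n-k}.$$
For fixed $\lambda<1$ the sum tends to $e^{-\lambda}/(1-\lambda)$, as Theorem 1.4 predicts. For $\lambda>1$ it grows exponentially.

**(1.8) Scaling and algorithms.** Following [Ba15], we call a positive definite $\rho$, not necessarily doubly stochastic, *$\alpha$-conditioned* if $\lambda_{\max}(\rho)\le\alpha\lambda_{\min}(\rho)$. By the scaling (1.1.1), such a matrix reduces to a flat doubly stochastic one with a gap. Below, running time counts arithmetic operations and square roots.

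**(1.9) Theorem.** *Fix $\alpha\ge1$ and $0<\gamma<1$. Suppose that $\rho$ is either $\alpha$-conditioned, or doubly stochastic and $\alpha$-flat with gap $\gamma$. Then for $\exp(-n^{1/25})\le\epsilon<1$, a deterministic algorithm computes $\operatorname{QP}(\rho)$ within relative error $\epsilon$ in time $(n/\epsilon)^{O(1)}$.*

**(1.10) Connections to earlier work.** Barvinok [Ba15] proved the bound $n^{\alpha^4}e^{-(n-1)}$ for mixed discriminants of $\alpha$-conditioned doubly stochastic tuples, and deduced an approximation within a polynomial factor. In [Ba18] he gave a quasi-polynomial algorithm for tuples near the identity. Randomized approximation schemes are now known for common bases of two matroids [OA26], [CL26] and for mixed discriminants [CL26].

For permanents, the determinantal formula is due to McCullagh [Mc12]. Proofs and related bounds that use Gaussian integrals appear in [DW26], [HN26] and [Yi26], and Yi [Yi26] gives deterministic approximation schemes for dense permanents and hafnians. We are not aware of earlier results of this kind for entangled operators, to which the stable polynomial arguments behind the known lower bounds do not apply.

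We write $\operatorname{QP}(\rho)$ as an integral over anticommuting variables and treat the large eigenvalues of $M_1,M_2,M_3$ by the classical Hubbard–Stratonovich transformation. What remains is a quartic term whose diagram expansion has factorially many terms. We control it by a moment inequality, Lemma 2.2. The idea of bounding a quartic fermionic operator through anticommutators of cubic ones is taken from Hastings and O'Donnell [HO21] and Christiansen [Ch23].

We do not prove Gurvits's conjecture in full. Small $n$, operators that are not flat and operators without a gap are outside the scope of Theorem 1.5.

Section 2 contains the estimates for forms and the integral representation. Section 3 contains the proofs of the four theorems.

## 2. Preliminaries

The letter $C$ denotes a large absolute constant, which may change from line to line, and $c$ denotes a sufficiently small positive one.

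**(2.1) Forms.** We work in the complex exterior algebra with generators $\xi_1,\dots,\xi_N$, where $N$ is even. Let $\int F$ be the coefficient of $\xi_1\cdots\xi_N$ in $F$. Let $(F,F')$ be the bilinear pairing, and $|F|$ the Hermitian norm, for which the increasing monomials are orthonormal.

We identify a $k$-form with its antisymmetric coefficient tensor. Thus a $2$-form $B$ is a skew-symmetric matrix, $(B,B')=-\frac12\operatorname{tr}BB'$, and the operator norm satisfies $\|B\|\le|B|$. Powers of forms are exterior powers, while expressions such as $fBf$ and $B^{-1}$ refer to matrices.

For a $4$-form $W$, a $2$-form $B$ and a vector $v$, define
$$W[B]_{cd}=\sum_{a<b}W_{abcd}B_{ab},\qquad W[v]_{bcd}=\sum_aW_{abcd}v_a.$$
Let $\|W\|_{2,2}$ and $\|W\|_{1,3}$ be the norms of the maps $B\mapsto W[B]$ and $v\mapsto W[v]$. A *flattening* of a tensor is the matrix obtained by dividing its indices into row and column indices. The flattenings of $W$ of shapes $0|4$, $1|3$ and $2|2$ have norms equal to absolute multiples of $|W|$, $\|W\|_{1,3}$ and $\|W\|_{2,2}$.

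For a $2$-form $f$, direct expansion gives
$$\big(\tfrac12f^2\big)[B]=(f,B)f+fBf,\qquad\big(W,\tfrac12f^2\big)=\tfrac12\big(f,W[f]\big).\tag{2.1.1}$$

For a $2$-form $R$, let $\langle F\rangle_R=(F,e^R)$. Then $\langle\xi_{a_1}\cdots\xi_{a_k}\rangle_R=\operatorname{Pf}(R_{a_ia_j})$. We use the standard formula
$$\int e^BF=\operatorname{Pf}(B)\,\langle F\rangle_R\qquad\text{for}\quad R=-B^{-1},\tag{2.1.2}$$
see Appendix A of [CSS13].

**(2.2) Lemma.** *Let $W$ be a $4$-form and $R$ a $2$-form with $\|R\|\le10$. Put $V=W-\langle W\rangle_R$ and $\nu=|W|+|W[R]|$. Then for all $k\ge1$,*
$$\big|\langle V^k\rangle_R\big|\le\Big(C\nu\sqrt k+Ck\sqrt{\|W\|_{2,2}\,|W|}\Big)^k.$$

*Proof.* Regard the exterior algebra as a Hilbert space. Let $\partial_a^*$ be left multiplication by $\xi_a$ and let $\partial_a$ be its adjoint. The operators
$$\widehat\xi_a=\partial_a^*+\sum_bR_{ab}\partial_b$$
anticommute, so they can be substituted into any form $F$. By Wick's theorem, $\langle F\rangle_R=\langle1,\widehat F1\rangle$ and
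$$\widehat V=\,:\!\widehat W\!:\,+\,:\!\widehat{W[R]}\!:.\tag{2.2.1}$$
Here colons denote normal ordering, in which every $\partial^*$ is moved to the left of every $\partial$, with the sign of the permutation.

Call $\sum w_{a_1\dots a_j}\partial^\#_{a_1}\cdots\partial^\#_{a_j}$ a *normal term* with tensor $w$ if the first several factors are $\partial^*$ and the rest are $\partial$. By (2.2.1), $\widehat V$ is a sum of boundedly many normal terms of degrees $2$ and $4$. Their tensors have Frobenius norm $\|w\|_F$ at most $C|W[R]|$ and $C|W|$ respectively. In degree $4$, the largest norm $\kappa(w)$ of a $2|2$ flattening is at most $C\|W\|_{2,2}$.

Let $m=4k$. Only forms of degree at most $m$ occur in $\langle1,\widehat V^k1\rangle$. So it suffices to bound the norm $\|H\|_{(m)}$ of each normal term $H$ compressed to these forms. Passing to the adjoint if necessary, we can write $H=\sum_aZ_a\partial_a$. For unit forms $\phi,\psi$ of degree at most $m$ we have $\sum_a|\partial_a\phi|^2\le m$, and hence
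$$|\langle\psi,H\phi\rangle|^2\le m\sum_a|Z_a^*\psi|^2\le m\Big\langle\psi,\sum_a(Z_aZ_a^*+Z_a^*Z_a)\psi\Big\rangle.\tag{2.2.2}$$
In degree $2$, the last sum is the scalar $\|w\|_F^2$, so $\|H\|_{(m)}\le\sqrt m\,\|w\|_F$.

In degree $4$, we normally order the last sum by Wick's theorem. The terms without contractions cancel because $Z_a$ has odd degree. Boundedly many terms remain, of three kinds.

* One contraction gives a normal term of degree $4$. Its tensor is a product of $2|2$ flattenings of $w$ and $\overline w$, so its Frobenius norm is at most $\kappa(w)\|w\|_F$.
* Two contractions give a normal term of degree $2$. Its matrix is a product of two flattenings, so its trace norm is at most $\|w\|_F^2$. Since $\sum v_a\partial_a^\#$ has norm $|v|$, the singular value decomposition shows that the term has norm at most $\|w\|_F^2$.
* Three contractions give a scalar of modulus at most $\|w\|_F^2$.

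Let $L_m$ be the maximum of $\|H\|_{(m)}$ over normal terms of degree $4$ with $\|w\|_F=1$. We have shown that
$$\|H\|_{(m)}^2\le Cm\big(\|w\|_F^2+L_m\,\kappa(w)\|w\|_F\big).\tag{2.2.3}$$
As $\kappa(w)\le\|w\|_F$, this gives $L_m^2\le Cm(1+L_m)$, so $L_m\le Cm$. Substituting this into (2.2.3) proves the lemma. ∎

**(2.3) Diagrams.** With $V$ as above, write
$$\ln\langle e^{sV}\rangle_R=\sum_{j\ge2}\ell_js^j$$
as a formal series. By (2.2.1) and Wick's theorem, $j!\,\ell_j$ is a sum over connected diagrams on the vertices $1,\dots,j$. A vertex has either four legs and the tensor $W/24$, or two legs and the tensor $W[R]/2$. The legs are paired into edges, without loops. Up to sign, the value of a diagram is the contraction of its tensors, with $R$ on each edge. In particular,
$$\ell_2=\tfrac12\big(W,(\wedge^4R)W\big)+O\big(|W[R]|^2\big).\tag{2.3.1}$$

Choose any linear order of the vertices. View each vertex as a linear map from its legs joined to earlier vertices to its legs joined to later ones. The value of the diagram is a composition of these maps and copies of $R$, tensored with identities. Therefore
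$$|\text{value}|\le C^j\prod_{\text{vertices}}(\text{norm of the corresponding flattening}).\tag{2.3.2}$$

**(2.4) Lemma.** *Let $W,R,V,\nu$ be as in Lemma 2.2.*

1. *If $\|W\|_{2,2}|W|\le c$, then $|\langle e^{sV}\rangle_R|\le Ce^{C\nu^2}$ for all complex $|s|\le2$.*
2. *Let $d\ge1$ and $0<\kappa\le cd^{-4}$. If $|W|^2\le d$, and each of $\|W\|_{2,2}$, $\|W\|_{1,3}$, $|W[R]|$ is at most $\kappa$, then*
$$\langle e^V\rangle_R=\exp\Big\{\tfrac12\big(W,(\wedge^4R)W\big)+O(d\kappa)\Big\}.$$

*Proof.* By Lemma 2.2, the $k$-th term of the exponential series is at most $(C\nu/\sqrt k)^k+2^{-k}$ in modulus. Summing over $k$ gives Part 1.

For Part 2, consider a connected diagram with $j\ge3$ vertices. Each vertex with four legs has at least two distinct neighbors. In a random order, it has both an earlier and a later neighbor with probability at least $1/3$. So in some order, at least $j/3$ of the factors in (2.3.2) are $O(\kappa)$, and the others are $O(\sqrt d)$. There are at most $2^j(4j)^{2j}$ diagrams. Hence, with $x=(d\kappa)^{1/3}$ and an absolute constant $C_1$,
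$$|\ell_j|\le(C_1jx)^j\qquad\text{for}\quad j\ge3.$$

Let $m=\lfloor1/(8C_1x)\rfloor$ and $p(s)=\sum_{j\le m}\ell_js^j$. For $|s|\le2$,
$$|p(s)-\ell_2s^2|\le\sum_{j\ge3}(2C_1jx)^3\,4^{3-j}=O(d\kappa).$$
The entire function $\langle e^{sV}\rangle_R-e^{p(s)}$ vanishes to order $m+1$ at $0$. By Part 1, it is at most $e^{Cd}$ in modulus on $|s|=2$. The Schwarz lemma now gives
$$\big|e^{-p(1)}\langle e^V\rangle_R-1\big|\le e^{Cd}2^{-m}.$$
Since $x\le c^{1/3}/d$, for small $c$ the right side is at most $2^{-m/2}=O(x^3)$. It remains to apply (2.3.1). ∎

**(2.5) From operators to forms.** Let $\rho$ be doubly stochastic. Take $N=4n$, with the generators $x_1,x_1',\dots,x_n,x_n',y_1,y_1',\dots,y_n,y_n'$ in this order. Put
$$J_x=\sum_ix_ix_i',\qquad J_y=\sum_jy_jy_j',\qquad J=J_x+J_y,\qquad\Omega=\sum_{i,j,k,l}\sigma_{ij,kl}\,x_iy_jy_l'x_k'.$$
The matrix $J$ is real and orthogonal, with $J^{-1}=-J$ and $\operatorname{Pf}J=1$. Also $|\Omega|^2=\delta$. By (2.1.2),
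$$\int e^{tJ+\Omega}=\sum_{k=0}^n\omega_k\,t^{2n-2k},\qquad\text{where}\quad\omega_k=\frac{\langle\Omega^k\rangle_J}{k!}.\tag{2.5.1}$$

We claim that
$$\operatorname{QP}(\rho)=\sum_{k=0}^n\omega_k\frac{(n-k)!}{n^{n-k}}=\int_0^\infty2nt\,e^{-nt^2}\Big(\int e^{tJ+\Omega}\Big)dt.\tag{2.5.2}$$
Indeed,
$$|\det G|^2=\int\exp\Big\{\sum G_{ij}x_iy_j+\sum\overline{G_{kl}}\,y_l'x_k'\Big\}.$$
Even forms commute, so taking expectations gives $\operatorname{QP}(\rho)=\int\exp\{J_xJ_y/n+\Omega\}$. Every monomial of $\Omega^k$ contains $k$ generators of each of the four types. It therefore pairs only with $(J_xJ_y)^{n-k}$. The coefficient of this power is $1/\big((n-k)!\,n^{n-k}\big)$ in $e^{J_xJ_y/n}$ and $1/(n-k)!^2$ in $e^J$. This proves the first equality. The second is the Gamma integral.

**(2.6) Lemma.** *There are orthonormal $2$-forms $f_p$ and nonzero reals $\mu_p$ such that*
$$\Omega[B]=\sum_p\mu_p(f_p,B)f_p,\qquad Jf_pJ=\overline{f_p},\qquad(f_p,J)=0,$$
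*and $\Omega$ is a real linear combination of the $f_p^2$. Moreover:*

1. *The $\mu_p$ are the nonzero eigenvalues of $M_1$ and of $M_2$, each taken twice, together with $\pm s$ for each nonzero singular value $s$ of $M_3$. Hence $\sum\mu_p=0$ and $\sum\mu_p^2=6\delta$.*
2. *We have $\|M_2\|\le1+1/n$ and $\|M_3\|\le1$.*
3. *If $\rho$ is $\alpha$-flat and $\theta=\sqrt{\alpha/n}$, then $\|\Omega\|_{1,3}\le\theta$ and $|\mu_p|\,\|f_p\|\le2\theta$.*

*Proof.* The matrices $M_1,M_2,M_3$ correspond to the three factorizations
$$(x_iy_j)(y_l'x_k')=(x_iy_l')(x_k'y_j)=(x_ix_k')(y_jy_l').$$
For each vector $E$ of an orthonormal eigenbasis of $M_1$, let
$$e=\sum E_{ij}x_iy_j,\qquad e'=\sum\overline{E_{kl}}\,y_l'x_k'.$$
For $M_2$, let
$$e=\sum E_{il}x_iy_l',\qquad e'=\sum\overline{E_{kj}}\,x_k'y_j.$$
In each case $\Omega=\sum\lambda\,ee'$, summed over the eigenvalues $\lambda$. For $\lambda\neq0$ we take the two forms $(e+e')/\sqrt2$ and $\mathrm i(e-e')/\sqrt2$, both with $\mu=\lambda$. Their squares add up to $2ee'$.

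The singular value decomposition of $M_3$ on Hermitian matrices gives $\sigma_{ij,kl}=\sum s\,A_{ik}A'_{jl}$, with two orthonormal families of traceless Hermitian matrices $A$ and $A'$. Let $a=\sum A_{ik}x_ix_k'$ and $b=\sum A'_{jl}y_jy_l'$, so that $\Omega=\sum s\,ab$. We take the forms $\mathrm i(a\mp b)/\sqrt2$, with $\mu=\pm s$.

A coefficient of $\Omega$ vanishes unless its four indices have distinct types. Thus each nonzero block of the map $B\mapsto\Omega[B]$ is read off from exactly one of the three expansions, which gives the stated formula. The form $JfJ$ arises from $-f$ by the substitution $x\to-x'$, $x'\to x$, $y\to-y'$, $y'\to y$. Hence $JeJ=\overline{e'}$, $JaJ=-\overline a$ and $JbJ=-\overline b$, so $Jf_pJ=\overline{f_p}$. Tracelessness gives $(f_p,J)=0$. Part 1 follows because $M_1$ and $M_2$ have trace $0$ and each $M_i$ has squared Frobenius norm $\delta$.

By the Cauchy–Schwarz inequality and double stochasticity, both $|\mathbf E\operatorname{tr}(GXG^*Y)|$ and $|\mathbf E\operatorname{tr}(GX\overline GY)|$ are at most $\|X\|_F\|Y\|_F$. So $T$ and the partial transpose of $\rho$ have norm at most $1$, which gives Part 2.

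For Part 3, the four types of coordinates of $v$ contribute orthogonal components to $\Omega[v]$. For $v$ of one type, $|\Omega[v]|^2$ is the quadratic form of a partial trace of $\sigma^2$, evaluated at $v$ or $\overline v$. That partial trace is the partial trace of $\rho^2$ minus $I/n$. Hence $\|\Omega\|_{1,3}\le\theta$. Finally, $\mu_pf_p=\Omega[\overline{f_p}]$, so $|\mu_pf_pv|\le\sqrt3\,|\Omega[v]|$ by the Cauchy–Schwarz inequality. ∎

Since $(\wedge^4J)f_p^2=\overline{f_p}^{\,2}$, every real combination $W$ of the $f_p^2$ satisfies
$$\big(W,(\wedge^4J)W\big)=|W|^2.\tag{2.6.1}$$

**(2.7) Removing the large eigenvalues.** Let $\rho$ be $\alpha$-flat. For a threshold $\tau>0$, let $P=\{p:|\mu_p|>\tau\}$ and $r=|P|$. Then
$$r\le6\alpha/\tau^2\qquad\text{and}\qquad\sum_P|\mu_p|\le6\alpha/\tau.$$
We assume that
$$(r+1)\theta\le\tau\le c/\alpha.\tag{2.7.1}$$

From now on, let
$$W=\Omega-\frac12\sum_P\mu_pf_p^2,\qquad S[R]=\sum_{p\notin P}\mu_p(f_p,R)f_p.$$
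The map $S$ is symmetric and has norm at most $\tau$. It annihilates $J$ and every $\overline{f_p}$ with $p\in P$. By (2.1.1) and Lemma 2.6,
$$W[R]=S[R]-\sum_P\mu_pf_pRf_p,\qquad\Big|\sum_P\mu_pf_pRf_p\Big|\le2r\theta\|R\|,\tag{2.7.2}$$
and
$$\langle W\rangle_R=\tfrac12\big(R,S[R]\big)-\tfrac12\sum_P\mu_p(R,f_pRf_p).\tag{2.7.3}$$

Contracting $\frac12f_p^2$ with $v$ gives the exterior product of $\pm f_pv$ and $f_p$, of norm at most $\|f_p\||v|$. Also, by (2.1.1),
$$\big(\Omega,\tfrac12\overline{f_p}^{\,2}\big)=\tfrac12\mu_p,\qquad\big(\tfrac12f_q^2,\tfrac12\overline{f_p}^{\,2}\big)=\tfrac12\mathbf 1_{p=q}+O(\|f_p\|\|f_q\|).$$
Together with (2.7.2), these facts give
$$\|W\|_{2,2},\ \|W\|_{1,3}\le3\tau,\qquad|W|^2=\delta-\frac12\sum_P\mu_p^2+O(\tau^2)\le\alpha.\tag{2.7.4}$$

For a standard Gaussian vector $z\in\mathbb R^P$ we have $\mathbf E\,e^{\sqrt{\mu_p}z_pf_p}=e^{\mu_pf_p^2/2}$, where $\sqrt{\mu_p}$ may be imaginary. Therefore
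$$\int e^{tJ+\Omega}=\mathbf E_z\int e^{B+W},\qquad\text{where}\quad B=tJ+K,\quad K=\sum_P\sqrt{\mu_p}\,z_pf_p.\tag{2.7.5}$$

By the normal form for skew-symmetric matrices [Yo61], $B=\sum_{j=1}^{2n}\beta_j\eta_j\eta_j'$, where $\beta_j\ge0$ and the $\eta_j,\eta_j'$ are an orthonormal basis of $1$-forms. Let $\Delta=\sum(\beta_j-1)^2$. Then
$$\sum\beta_j^2=|B|^2=2n|t|^2+\sum_P|\mu_p|z_p^2,\qquad\Delta\ge\big(|B|-\sqrt{2n}\big)^2.\tag{2.7.6}$$

**(2.8) Lemma.** *Assume (2.7.1). For all complex $t$ and real $z$,*
$$\Big|\int e^{B+W}\Big|\le\exp\Big\{n(|t|^2-1)+\frac12\sum_P|\mu_p|z_p^2-\frac\Delta4+\frac{C\alpha}\tau\Big\}.$$

*Proof.* We first move the small $\beta_j$ away from $0$. Let $\beta_j'=\beta_j+\zeta/5$ if $\beta_j<1/10$, and $\beta_j'=\beta_j$ otherwise. Let $B'=\sum\beta_j'\eta_j\eta_j'$. Since $\int e^{B'+W}$ is a polynomial in $\zeta$, by the maximum principle it suffices to bound it for $|\zeta|=1$.

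For such $\zeta$ we have $1/10\le|\beta_j'|\le e^{\beta_j-1}$, because $3/10<1/e$. Hence
$$|\operatorname{Pf}B'|\le\exp\sum(\beta_j-1)=\exp\Big\{\frac{|B|^2}2-n-\frac\Delta2\Big\}.\tag{2.8.1}$$
The form $R=-(B')^{-1}=\sum(\beta_j')^{-1}\overline{\eta_j}\,\overline{\eta_j'}$ satisfies
$$\|R\|\le10,\qquad|R-\overline B|^2=\sum\big|(\beta_j')^{-1}-\beta_j\big|^2\le C\Delta.$$
Now $S[\overline B]=0$ and $|(R,f_pRf_p)|\le\|R\|^2$. So (2.7.2) and (2.7.3) give
$$|W[R]|\le C\tau(1+\sqrt\Delta),\qquad|\langle W\rangle_R|\le C\tau\Delta+C\alpha/\tau.$$
By (2.7.4), Part 1 of Lemma 2.4 applies, and
$$|\langle e^W\rangle_R|\le\exp\{C\tau\Delta+C\alpha/\tau\}.$$
For small $c$ we have $C\tau\le1/4$. We conclude by (2.1.2), (2.8.1) and (2.7.6). ∎

## 3. Proofs of Theorems 1.4, 1.5, 1.6 and 1.9

By (2.5.2) and (2.7.5),
$$\operatorname{QP}(\rho)=\frac1{(2\pi)^{r/2}}\int_0^\infty\!\!\int_{\mathbb R^P}2nt\,\Psi(t,z)\,dz\,dt,\qquad\Psi(t,z)=e^{-nt^2-|z|^2/2}\int e^{B+W}.\tag{3.0.1}$$
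Under (2.7.1), Lemma 2.8 gives
$$|\Psi(t,z)|\le\exp\Big\{-n-\frac12\sum_P(1-|\mu_p|)z_p^2-\frac\Delta4+\frac{C\alpha}\tau\Big\}.\tag{3.0.2}$$

**(3.1) Proof of Theorem 1.4.** Let $h=n^{1/100}$ be large. We may take $\alpha=h$ and $\gamma=1/h$. Choose $\tau=h^{-5}$. Then $\theta=h^{-49.5}$ and $r\le6h^{11}$, so (2.7.1) holds. Put $u=\sqrt n\,(t-1)$, so that $2nt\,dt=2\sqrt n\,t\,du$.

*The tails.* By (2.7.6), $\sqrt{2n}\,|t-1|\le|z|+\sqrt\Delta$, so $u^2\le|z|^2+\Delta$. Thus (3.0.2) implies
$$|\Psi|\le\exp\Big\{-n+Ch^6-\frac{|z|^2+u^2}{4h}\Big\}.$$
Since $t\le1+|u|$, the region $|z|^2+u^2>h^{14}$ contributes to (3.0.1) at most
$$\sqrt n\,e^{-n}\exp\{Ch^6-h^{13}/8\}\,(Ch)^{(r+2)/2}\le\sqrt n\,e^{-n}\exp\{-h^{12}\}.\tag{3.1.1}$$

*The central region.* Suppose that $|z|^2+u^2\le h^{14}$. Then
$$|t-1|\le h^{-43},\qquad|K|\le h^7,\qquad\|K\|\le2\theta\sqrt{r/\tau}\,|z|\le h^{-34}.$$
We have $(J,K)=0$ and $JKJ=\sum_P\sqrt{\mu_p}z_p\overline{f_p}$, so $(K,JKJ)=\sum_P\mu_pz_p^2$. Expanding the logarithm to second order, with remainder $O(\|K\||K|^2)$, gives
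$$\operatorname{Pf}B=t^{2n}\exp\Big\{\frac12\operatorname{tr}\ln\Big(I-\frac{JK}t\Big)\Big\}=t^{2n}\exp\Big\{\frac12\sum_P\mu_pz_p^2+O(h^{-20})\Big\}.\tag{3.1.2}$$

Next,
$$R=-B^{-1}=\frac Jt+\frac{JKJ}{t^2}+R',\qquad|R'|=O(h^{-27}),\qquad\|R-J\|=O(h^{-34}).$$
The map $S$ annihilates the first two summands of $R$. Also $(J,f_pJf_p)=(\overline{f_p},f_p)=1$. Hence (2.7.2) and (2.7.3) give
$$|W[R]|\le\tau,\qquad\langle W\rangle_R=-\frac12\sum_P\mu_p+O(h^{-20}).$$
By (2.6.1), $\big(W,(\wedge^4R)W\big)=|W|^2+O(h^{-33})$. We apply Part 2 of Lemma 2.4 with $d=h$ and $\kappa=3\tau$. With (2.7.4), it yields
$$\langle e^W\rangle_R=\exp\Big\{\frac\delta2-\sum_P\Big(\frac{\mu_p}2+\frac{\mu_p^2}4\Big)+O(h^{-4})\Big\}.\tag{3.1.3}$$

Finally, $t^{2n}e^{-nt^2}=\exp\{-n-2u^2+O(h^{-29})\}$. Combining this with (2.1.2), (3.1.2) and (3.1.3), we obtain
$$\Psi=\exp\Big\{-n-2u^2-\frac12\sum_P(1-\mu_p)z_p^2+\frac\delta2-\sum_P\Big(\frac{\mu_p}2+\frac{\mu_p^2}4\Big)+O(h^{-4})\Big\}.$$

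*Integration.* Up to the relative error, $\Psi$ is a positive multiple of a Gaussian density in $r+1$ variables, each of variance at most $h$. The mass of that density outside the central region is at most $2^{(r+1)/2}\exp\{-h^{13}/4\}$. So the central region contributes
$$\sqrt{2\pi n}\,e^{-n}\exp\Big\{\frac\delta2+\sum_P\varphi(\mu_p)+O(h^{-4})\Big\},\qquad\text{where}\quad\varphi(\mu)=-\frac12\ln(1-\mu)-\frac\mu2-\frac{\mu^2}4.$$
For $|\mu|<1$ we have $\varphi(\mu)\ge-|\mu|^3/6$, so (3.1.1) is negligible in comparison. Moreover, $\sum_{p\notin P}|\varphi(\mu_p)|=O(\tau\delta)=O(h^{-4})$. By Stirling's formula,
$$\operatorname{QP}(\rho)=\frac{n!}{n^n}\exp\Big\{\frac\delta2+\sum_p\varphi(\mu_p)+O(n^{-1/25})\Big\}.\tag{3.1.4}$$
By Part 1 of Lemma 2.6,
$$\frac\delta2+\sum_p\varphi(\mu_p)=-\delta-\ln\det(I-M_1)-\ln\det(I-M_2)-\frac12\ln\det(I-M_3^*M_3).$$
This completes the proof. ∎

**(3.2) Proof of Theorem 1.5.** Since $\Omega[J]=0$, we have $\omega_0=1$ and $\omega_1=0$. By (2.3.1) and (2.6.1), $\omega_2=\delta/2$. Lemma 2.2, with $\|\Omega\|_{2,2}\le C|\Omega|$, gives $|\omega_k|\le(C\sqrt\delta)^k$. As $n^k(n-k)!/n!\le e^k$, formula (2.5.2) shows that there is an absolute $\delta_0>0$ such that
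$$\frac{n^n}{n!}\operatorname{QP}(\rho)\ge1+\frac\delta2-C\delta^{3/2}\ge e^{\delta/7}\qquad\text{for}\quad\delta\le\delta_0.$$

For $\delta>\delta_0$ we use (3.1.4). We have $\varphi(\mu)\ge0$ for $\mu\ge0$, and $\varphi(\mu)\ge-|\mu|^3/6$ for $\mu<0$. The three matrices contribute to $\sum\varphi(\mu_p)$ as follows.

* The eigenvalues of $M_1$ are at least $-1/n$, so they contribute at least $-\delta/(3n)$.
* The eigenvalues of $M_2$ contribute at least $-\delta/3$.
* The contribution of $M_3$ is nonnegative, because $\varphi(s)+\varphi(-s)\ge0$.

The exponent in (3.1.4) is thus at least $\delta/6-\delta/(3n)-O(n^{-1/25})$. This exceeds $\delta/7$ for large $n$. ∎

**(3.3) Proof of Theorem 1.6.** By monotonicity, $\operatorname{QP}(\rho)\le\operatorname{QP}(I)=n!$, so we may assume that $n\ge32$ is large in terms of $\alpha$. Take $\tau=c/\alpha$. Then $r$ is bounded in terms of $\alpha$, and (2.7.1) holds. By Lemma 2.6, $|\mu_p|\le1+1/n$ for all $p$. By (2.7.6),
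$$\frac\Delta4\ge\frac8n\big(|B|-\sqrt{2n}\big)^2\ge\frac{4|B|^2}n-16=8t^2+\frac4n\sum_P|\mu_p|z_p^2-16.$$

Substitute this into (3.0.2). If $|\mu_p|\le1/2$, the coefficient of $-z_p^2$ is at least $1/4$, so $z_p$ contributes a factor of at most $\sqrt2$ to (3.0.1). For the other indices the coefficient is at least $1/n$, and the factor is at most $\sqrt n$. There are at most $24\delta\le24(\alpha-1)$ such indices. The integral over $t$ equals $n/8$. Hence $\operatorname{QP}(\rho)\le C(\alpha)\,n^{12(\alpha-1)+1}e^{-n}$. ∎

**(3.4) Proof of Theorem 1.9.** In this proof the constants may depend on $\alpha$ and $\gamma$. For bounded $n$ we compute $\operatorname{QP}(\rho)$ exactly, so let $n$ be large.

Suppose first that $\rho$ is doubly stochastic and $\alpha$-flat, with gap $\gamma$. By Theorem 1.5, it suffices to approximate
$$\frac{n^n}{n!}\operatorname{QP}(\rho)=\sum_{k=0}^nq_k,\qquad\text{where}\quad q_k=\omega_k\frac{n^k(n-k)!}{n!},$$
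within additive error $\epsilon$.

*Truncating the sum.* Let $s=(1-\gamma/2)^{-1}\le2$. The arguments of Section 2.7 and Lemma 2.8 apply to $s\Omega$, with $4\alpha$ in place of $\alpha$ and a constant threshold $\tau$. Since $|s\mu_p|\le1-\gamma/2$, averaging the bound of Lemma 2.8 over $z$ gives
$$\Big|\sum_k\omega_ks^kt^{2n-2k}\Big|\le Ce^{n(|t|^2-1)}\qquad\text{for all}\quad t\in\mathbb C.$$
Cauchy's inequality on the circle $|t|^2=(n-k)/n$ yields $|q_k|\le Cs^{-k}b_{n-k}/b_n$, where $b_m=m!\,e^m/m^m$ and $b_0=1$. The sequence $b_m$ increases, so $|q_k|\le Cs^{-k}$. We therefore need only the terms with $k\le k_0$, where $k_0=O(1+\ln(1/\epsilon))$. Note that $k_0\le n^{1/20}$.

*Computing the terms.* Apply Section 2.3 with $\Omega$ and $J$ in place of $W$ and $R$. Then $\sum\omega_kx^k=\exp\sum\ell_kx^k$ and $\ell_2=\delta/2$. For $k\ge3$, the coefficient $\ell_k$ is a sum over isomorphism classes of connected loopless $4$-regular multigraphs on $k$ vertices. The term of a class is the total value of the at most $24^k$ diagrams that give one labelled representative, divided by the number of its automorphisms. By antisymmetry, these diagrams have equal values.

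Call a vertex *special* unless its edges form two double edges. In a random order, a special vertex has exactly one or exactly three edges to earlier vertices with probability at least $1/3$. By (2.3.2) and Lemma 2.6, a class with $m$ special vertices contributes at most $C^kn^{-m/6}$ in modulus.

If $m=0$, the graph is a doubled cycle. Otherwise it arises from a $4$-regular multigraph on the $m$ special vertices by replacing some pairs of parallel edges with doubled paths. So there are at most $(Ck)^{3m}$ classes. An isomorphism is determined by its values on the special vertices and their neighbors, so we can list the classes and count their automorphisms in time $k^{O(m+1)}$. We evaluate each term in time $n^{O(m+1)}$ by multiplying matrices along the doubled paths and summing over the remaining $O(m)$ indices.

Since $k\le n^{1/20}$, discarding the classes with $m>m_0$ changes $\ell_k$ by at most $C^kn^{-m_0/70}$. Both the exact and the truncated $\ell_k$ are at most $C^k$ in modulus. After exponentiating the series, the resulting error in $\sum_{k\le k_0}q_k$ is at most $C^{k_0}n^{-m_0/70}$. This is below $\epsilon/2$ for some $m_0=O(1+k_0/\ln n)$. The running time is $n^{O(m_0)}=(n/\epsilon)^{O(1)}$.

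*Scaling.* Now let $\rho$ be $\alpha$-conditioned. Alternate normalization of the two partial traces [Gu04], [GGOW20] finds, in time polynomial in $n$ and $1/\eta$, a scaling $\rho_1=(A\otimes A')\rho(A\otimes A')^*$ of trace $n$ with partial traces $I+E$ and $I+E'$, where $\|E\|,\|E'\|\le\eta$.

Up to a common scalar, $\rho_1$ lies between $AA^*\otimes A'A'^*$ and $\alpha$ times this matrix. Taking partial traces shows that $AA^*$ and $A'A'^*$ are $2\alpha$-conditioned if $\eta\le1/3$. So $\rho_1$ is $4\alpha^3$-conditioned. The matrix
$$\rho_2=\rho_1-\frac1n\big(E\otimes I+I\otimes E'\big)$$
has both partial traces equal to $I$ and lies between $(1\pm8\alpha^3\eta)\rho_1$. Choose $\eta$ to be a small multiple of $\epsilon/n$. By monotonicity and homogeneity, $\operatorname{QP}(\rho_2)$ is then within relative error $\epsilon/3$ of $\operatorname{QP}(\rho_1)$.

The eigenvalues of $\rho_2$ lie between $1/(\alpha'n)$ and $\alpha'/n$, where $\alpha'=5\alpha^3$. Hence $\rho_2$ is $\alpha'$-flat, and its matrix $M_1$ has norm at most $\alpha'/n$. Moreover,
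$$\rho_2-\frac In=\Big(1-\frac1{\alpha'}\Big)\Big(\rho_3-\frac In\Big)$$
for a doubly stochastic $\rho_3$. Part 2 of Lemma 2.6, applied to $\rho_3$, shows that $\rho_2$ has gap $1/(2\alpha')$ for large $n$. We run the algorithm above on $\rho_2$ with accuracy $\epsilon/3$ and recover $\operatorname{QP}(\rho)$ by (1.1.1). ∎
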